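# A Sharp Threshold for the Bounded Orbits of the Three-Dimensional Generalized Hénon Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the bounded orbits of the generic quadratic diffeomorphism of $\mathbb R^3$ with quadratic inverse form a nonempty compact set. The criterion is explicit in all seven parameters and covers every nonlinearity $ax^2+bxy+cy^2$ that is not a multiple of $xy$. With the normalization $a+b+c=1$, a cube contains all bounded orbits when $b<\frac12$, and no cube does when $b>\frac12$. We also resolve the borderline cases. Below the threshold, bounded orbits exist only if a fixed point does. Above it, when $ac\ne0$, there is chaos outside every ball, and we compute its limiting entropy exactly.

> A search for the attractors of a polynomial map begins with a box known to contain every bounded orbit. For the three-dimensional quadratic map, such boxes have been found when the nonlinearity is positive definite or a single square. We show that the sign of the nonlinearity is not what decides the matter. Far from the origin, a bounded orbit moves by multiplying its coordinate by one of two slopes. If one slope expands and the other contracts, the orbit can alternate between them and remain at any large scale.

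## I. Introduction

Devaney and Nitecki [2] confined the bounded orbits of the planar Hénon map [1] to a square. The three-dimensional (3D) counterpart of that map is

$$
\begin{aligned}
L(x,y,z)&=\big(\alpha+\tau x-\sigma y+\delta z+Q(x,y),\;x,\;y\big),\\
Q(x,y)&=ax^2+bxy+cy^2,
\end{aligned}\tag{1}
$$

with Jacobian $\delta\neq0$. Lomelí and Meiss [3] obtained it as the generic normal form of a volume-preserving quadratic map with quadratic inverse. The case $Q=x^2$, the 3D Hénon map, is known for its Lorenz-like attractors [4]. Let $K$ be the set of points whose full orbits are bounded. It contains every compact invariant set, and hence every attractor.

Several sufficient conditions for $K$ to be bounded are known. Lomelí and Meiss [3] found a cube containing $K$ when $Q$ is positive definite and $\delta=1$; see also Dullin and Meiss [5]. Hampton and Meiss [6, Lemma 1] found one for $Q=x^2$, $\tau=0$ and $\delta>0$, and based their survey of attractors on it. Li and Malkin [7] bounded the nonwandering sets of polynomial difference equations whose leading term is a monomial in one variable. Moser [8] treated quadratic symplectic maps under a nondegeneracy condition. To our knowledge, no result for (1) gives a cube for an indefinite $Q$, or a necessary and sufficient condition for one to exist.

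Our main result, Theorem 3, decides whether $K$ is nonempty and compact for every map (1) with $(a,c)\neq(0,0)$. Away from the borderline $|b|=|a+c|$, it says that

$$
K\text{ is bounded}\iff |b|<|a+c|,
$$

whatever the values of $\alpha,\tau,\sigma$ and $\delta$. Under the normalization $a+b+c=1$ of [3,6], the condition is $b<\frac12$.

The roots of $Q(\lambda,1)=0$, which we call the *slopes*, govern the dynamics near infinity. They were used in [3] to count periodic points. The corresponding pair of lines is among the anti-integrable limits listed in [9], although that paper and its sequel [10] study limits in which $\alpha\to-\infty$. The value $b=\frac12$ appears in [9] as the boundary for the existence of a period-two anti-integrable state. Here all parameters stay fixed, and the large quantity is the size of the orbit.

In §II we find a monotone quantity that decides whether $K$ is empty. In §III we state the classification and obtain an explicit cube. The compact borderline cases are treated in §IV. In §V we construct bounded orbits arbitrarily far from the origin, and in §VI we compute their entropy. The Appendix shows that the hypothesis $(a,c)\ne(0,0)$ is needed.

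## II. Fixed Points and a Monotone Quantity

An orbit $\xi_t=(x_t,x_{t-1},x_{t-2})$ of (1) corresponds to a solution of

$$
Q(x_t,x_{t-1})=x_{t+1}-\tau x_t+\sigma x_{t-1}-\delta x_{t-2}-\alpha .\tag{2}
$$

We call this the equation at time $t$. Define

$$
\begin{aligned}
P&=a+b+c, &\beta&=1-\tau+\sigma-\delta, &\varphi(x)&=Px^2-\beta x+\alpha,\\
N&=a-b+c, &\eta&=1+\tau+\sigma+\delta, &\gamma&=-\frac{\eta}{2(a-c)}\quad(a\ne c).
\end{aligned}
$$

Then $PN=(a+c)^2-b^2$, and

$$
Q(x,y)=P\Big(\frac{x+y}2\Big)^2+N\Big(\frac{x-y}2\Big)^2+\frac{a-c}2\,(x^2-y^2).\tag{3}
$$

By (3), the sequence $x_t=p+(-1)^tq$ solves (2) exactly when

$$
\varphi(p)+Nq^2=0,\qquad \big(2(a-c)p+\eta\big)q=0 .\tag{4}
$$

In particular, the fixed points correspond to the roots of $\varphi$.

Two changes of variable preserve the family:

- The scaling $x_t\mapsto\lambda x_t$ divides $(a,b,c)$ by $\lambda$ and multiplies $\alpha$ by $\lambda$.
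- The reversal $x_t\mapsto x_{-t}$ replaces $(a,b,c,\alpha,\tau,\sigma,\delta)$ by $\delta^{-1}(-c,-b,-a,-\alpha,\sigma,\tau,1)$. It multiplies $P,N,\beta,\varphi$ by $-1/\delta$, multiplies $\eta$ and $a-c$ by $1/\delta$, and preserves $\gamma$.

When $(a,c)\neq(0,0)$, they allow us to arrange that

$$
a=1,\qquad |c|\le1 .\tag{5}
$$

**Lemma 1.** *For a solution of (2), set $p_t=\frac12(x_t+x_{t-1})$, $q_t=\frac12(x_t-x_{t-1})$ and*

$$
V_t=\tfrac12(a-c)x_t^2-x_{t+1}-\big(1-\tau-\tfrac12\beta\big)x_t-\delta x_{t-1}.
$$

*Then*

$$
V_t-V_{t-1}=-\varphi(p_t)-Nq_t^2 .\tag{6}
$$

*Proof.* Subtracting gives

$$
V_t-V_{t-1}=\tfrac12(a-c)(x_t^2-x_{t-1}^2)-(x_{t+1}-\tau x_t+\sigma x_{t-1}-\delta x_{t-2})+\beta p_t .
$$

By (2), the second bracket equals $Q(x_t,x_{t-1})+\alpha$. Now use (3). ∎

**Lemma 2.** *If $P\neq0$ and $PN\ge0$, then $K\neq\emptyset$ if and only if $\beta^2\ge4P\alpha$. If $PN>0$ and $\beta^2=4P\alpha$, then $K$ is one fixed point. If $P=\beta=0$, $\alpha\ne0$ and $\alpha N\ge0$, then $K=\emptyset$.*

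*Proof.* When $P\ne0$ and $\beta^2\ge4P\alpha$, there is a fixed point. In each case claimed to be empty, the right side of (6) has constant sign and is bounded away from zero. Thus $V_t$ is unbounded, and so is the orbit.

Suppose that $PN>0$ and that $\varphi$ has a double root $x^*$. Along a bounded orbit, $V_t$ is monotone and bounded. By (6), $x_t\to x^*$ as $t\to\pm\infty$, so the two limits of $V_t$ agree. Hence $V_t$ is constant, and (6) gives $x_t\equiv x^*$. ∎

For the 3D Hénon map studied in [6], the saddle-node curve is $\alpha=\frac14(1+\sigma-\delta)^2$. Lemma 2 shows that there are no bounded orbits, and so no attractors, beyond this curve. It also explains a numerical observation of [5], where no bounded orbits were seen before the birth of the fixed points.

## III. Bounded Orbits

If $K$ is bounded, its closure is a bounded invariant set, so $K$ is closed.

**Theorem 3.** *Suppose that $\delta\ne0$ and $(a,c)\neq(0,0)$. Then $K$ is as described in Table I, where "compact" means nonempty and compact. Whenever $K$ is unbounded, there is a nonempty compact invariant set outside every ball.*

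| Case | Hypotheses | $K$ |
|---|---|---|
| 1 | $PN>0$ | compact if $\beta^2\ge4P\alpha$; otherwise empty |
| 2 | $PN<0$ | unbounded |
| 3a | $N=0\ne P$, $\ \beta^2<4P\alpha$ | empty |
| 3b | $N=0\ne P$, $\ \beta^2\ge4P\alpha$, $\ a\neq c$ | compact if $P\varphi(\gamma)>0$; otherwise unbounded |
| 3c | $N=0\ne P$, $\ \beta^2\ge4P\alpha$, $\ a=c$ | compact if $\eta\ne0$; otherwise unbounded |
| 4 | $P=0\ne\beta$ | compact if $c=0$ and $\delta\beta>0$, or if $a=0$ and $\beta<0$; otherwise unbounded |
| 5a | $P=\beta=0$, $\ \alpha=0$ | unbounded |
| 5b | $P=\beta=0$, $\ \alpha\ne0$, $\ \alpha N\ge0$ | empty |
| 5c | $P=\beta=0$, $\ \alpha N<0$, $\ a\neq c$ | unbounded |
| 5d | $P=\beta=0$, $\ \alpha N<0$, $\ a=c$ | empty or unbounded |

*Table I. The set of bounded orbits of (1). Cases 3–5 make up the borderline $|b|=|a+c|$.*

The table is invariant under scaling and reversal, so we may assume (5) in its proof. Some entries follow at once.

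- Lemma 2 gives 3a, 5b and the emptiness criterion in case 1. Every entry marked compact has a fixed point.
- In 5a there is a line of fixed points.
- In 3b with $\varphi(\gamma)=0$, and in 3c with $\eta=0$, (4) gives a line of points fixed by $L^2$. The latter line was noted in [3] for $\delta=1$.
- In 5d we have $Q=a(x-y)^2$, and adding a constant to a solution of (2) gives another solution. Thus $K$ is a union of lines, and any bounded orbit can be translated outside any ball.

The next theorem completes case 1. Changing the sign of $x$ if necessary, we take $P,N>0$.

**Theorem 4.** *Suppose that $P,N>0$. Let $\ell=1+|\tau|+|\sigma|+|\delta|$ and*

$$
g=\min_{|s|\le1}Q(1,s)\quad\text{if }a\ge c,\qquad g=\min_{|s|\le1}Q(s,1)\quad\text{if }a<c .
$$

*Then $g>0$, and any bounded orbit lies in the cube $|x|,|y|,|z|\le\kappa$, where*

$$
\kappa=\frac{\ell+\sqrt{\ell^2-4g\alpha}}{2g}.\tag{7}
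$$

*Proof.* Suppose that $a\ge c$. For $|s|\le1$, the three terms of $Q(1,s)$ in (3) are nonnegative, and the first two do not vanish together. Hence $g>0$.

Let $M=\sup_t|x_t|<\infty$. Choose times along which $(x_t,x_{t-1})$ converges to a point $(x,y)$ with $|x|=M$. Since $|y|\le M$, (2) gives

$$
gM^2\le Q(x,y)\le \ell M-\alpha .
$$

Therefore $M\le\kappa$. If $a<c$, exchange the roles of $x_t$ and $x_{t-1}$. ∎

For $Q=x^2$ we have $g=1$. Then (7) agrees with the bound of [6] when $\alpha\le0$, and is strictly smaller when $\alpha>0$. The bound can be attained: if $Q=gx^2$, $\tau\le0\le\sigma$ and $\delta<0$, then $\beta=\ell$, and the larger fixed point is $(\kappa,\kappa,\kappa)$.

## IV. Borderline Cases

From now on, the constants implied by $O(\cdot)$ and by the word "large" depend only on the parameters of $L$, unless stated otherwise. They never depend on the orbit, the time, or the scale $M$.

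For a slope $u$, we say that a *$u$-step* occurs at time $t$ if $x_t=ux_{t-1}+O(1)$. A *$u$-run* is a stretch $x_{t_0},\dots,x_{t_1}$ of large terms, joined by $u$-steps, for which (2) holds at the times $t_0<t<t_1$.

### A. Drift along a neutral slope

The number $1$ is a slope when $P=0$, and $-1$ is a slope when $N=0$. For a run along one of these slopes, define the *drift*

$$
d=\begin{cases}\beta x_{t_0}, & u=1,\ \beta\neq0,\\ -\alpha, & u=1,\ \beta=0,\\ -\varphi(\gamma), & u=-1.\end{cases}
$$

**Lemma 5.** *Assume (5) and $c\ne1$, and consider a $u$-run with $u=\pm1$. If $d>0$, then $|x_{t_1}|\ge|x_{t_0}|-O(1)$. If $d<0$, then $|x_{t_0}|\ge|x_{t_1}|-O(1)$. These estimates are uniform in the length of the run. If $d\neq0$, a bounded solution has no run that is infinite in either direction.*

*Proof.* For $t_0+2\le t<t_1$, we evaluate (6) in each of the three cases.

1. Let $u=1$ and $\beta\neq0$. Since $P=0$ and $q_t=O(1)$, we get $V_t-V_{t-1}=\beta x_t+O(1)$. The sign of $x_t$ is constant along the run.

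2. Let $u=1$ and $\beta=0$. Here $Q=(x-y)(x-cy)$, and (2) reads $2q_t\big((1-c)x_t+O(1)\big)=O(1)$. Hence $q_t=O(1/|x_t|)$, and $V_t-V_{t-1}=-\alpha+O(1/|x_t|)$.

3. Let $u=-1$. Here $Q=(x+y)(x+cy)$, and (2) reads $2p_t\big((1-c)x_t+O(1)\big)=-\eta x_t+O(1)$. Hence $p_t=\gamma+O(1/|x_t|)$. Since $N=0$, we get $V_t-V_{t-1}=-\varphi(\gamma)+O(1/|x_t|)$.

So if $d\ne0$, the increments of $V_t$ have the sign of $d$ and are bounded away from zero. This proves the last assertion.

Inside the run, $V_t=\frac12(1-c)x_t^2+O(|x_t|)$, with $1-c>0$. Therefore $V_i\ge V_j$ implies $|x_i|\ge|x_j|-O(1)$. The first and last steps change $|x_t|$ by only $O(1)$, and the estimates follow. ∎

### B. Compactness

We now prove the remaining compact entries of Table I, assuming (5). Suppose that a bounded solution has $M=\sup_t|x_t|$ large, and choose $t_1$ with $|x_{t_1}|\ge M-1$. By (2),

$$
Q(x_t,x_{t-1})=O(M)\quad\text{for all }t.\tag{8}
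$$

In each case we derive a contradiction.

1. *Case 3b with $\varphi(\gamma)>0$.* Here $|c|<1$, $P>0$ and $Q=(x+y)(x+cy)$. Call $t$ *high* if $|x_t|\ge\frac12(1+|c|)M$. At such a time $|x_t+cx_{t-1}|\ge\frac12(1-|c|)M$, so (8) forces a $(-1)$-step.

   If all times in $(t_0,t_1]$ are high, then $x_{t_0},\dots,x_{t_1}$ is a run with $d<0$. Lemma 5 gives $|x_{t_0}|\ge M-O(1)$, so $t_0$ is also high. By induction the run extends to $-\infty$, contradicting Lemma 5.

2. *Case 3c with $\eta\neq0$.* Here $Q=(x+y)^2$, so (8) gives $x_t+x_{t-1}=O(\sqrt M)$ for all $t$. Equation (2) then gives
   $$0\le Q(x_t,x_{t-1})=-\eta x_t+O(\sqrt M).$$
   This fails at $t_1$ or at $t_1-1$, since the two terms have opposite signs and modulus $M-O(\sqrt M)$.

3. *Case 4 with $c=0$ and $\delta\beta>0$.* Here $Q=x(x-y)$. If $\beta x_{t_1}<0$, the argument of item 1 applies with $1$-steps. So assume that $\beta x_{t_1}>0$.

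   Whenever $|x_t|\ge M/2$, (8) implies that either $x_{t+1}=x_t+O(1)$ or $x_{t+1}=O(1)$. By Lemma 5, the $1$-run starting at $t_1$ keeps $|x_t|\ge M-O(1)$ and must end. Hence there is a time $t$ with
   $$|x_t|\ge M-O(1),\qquad \beta x_t>0,\qquad x_{t+1}=O(1).$$
   Two applications of (8) show that $x_{t+2}$ and $x_{t+3}$ are $O(\sqrt M)$. The equation at time $t+2$ becomes
   $$x_{t+2}^2+\delta x_t=O(\sqrt M).$$
   This is impossible, since $\delta\beta>0$ gives $\delta x_t\ge|\delta|M-O(1)$.

## V. Orbits Near Infinity

To remain at a large scale, an orbit must choose a slope at each step according to its current size. Coding orbits by the branches of a square root is standard in anti-integrable arguments [9,11], and the nested intervals and expansion estimate below are the usual tools for horseshoes [2]. The additional point is that the branches can be chosen adaptively, with no contraction assumption on the slopes.

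### A. Steering

Suppose that $a=1$ and $b^2\ge4c$. The slopes are $\mu\pm\rho$, where $\mu=-b/2$ and $\rho=\sqrt{\mu^2-c}$. Put $\nu=(\tau-\mu)/2$ and

$$
w_t=x_t-\mu x_{t-1}+\nu .\tag{9}
$$

Completing the square turns (2) into $w_{t+1}=w_t^2-D(x_{t-1},x_{t-2})$, where

$$
D(y,z)=\rho^2y^2+(\sigma-2\mu\nu)y-\delta z+\nu^2-\nu-\alpha .
$$

Fix $\varepsilon\in(0,\frac12]$, with $\varepsilon\le|\beta|/2$ if $\beta\neq0$. For a constant $R_0\ge1$, define

$$
r(y,z)=\max\big\{D(y,z),\ \varepsilon(\rho^2y^2+|y|),\ R_0^2\big\}^{1/2},\qquad \Omega=\{(y,z):r^2=D\},
$$

and write $r_t=r(x_{t-1},x_{t-2})$. We first solve the modified recurrence

$$
w_{t+1}=w_t^2-r_t^2 ,\tag{10}
$$

together with (9). It agrees with (2) at each time $t$ for which $(x_{t-1},x_{t-2})\in\Omega$.

A *rule* is a prescription that selects a sign $s_t=\pm1$ for each $t\ge1$, using the earlier signs and an estimate $\hat x_{t-1}$ of $x_{t-1}$.

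**Lemma 6.** *There are constants $R_0$ and $C_0$ with the following property. For any $x_{-1},x_0$ and any rule, there are a solution of (9)–(10) and estimates with $|\hat x_t-x_t|\le C_0$ such that, for all $t\ge1$,*

$$
|w_t-s_tr_t|\le C_0,\qquad s_tw_t\ge \tfrac12R_0 .
$$

*The estimate $\hat x_t$ depends only on $x_{-1},x_0,s_1,\dots,s_t$.*

*Proof.* First we find a constant $A\ge1$, independent of $R_0$, such that

$$
|r(y,z)-r(y',z')|\le A\big(|y-y'|+|z-z'|\big),\qquad r_{t+1}\le Ar_t\ \text{ if }|w_t|\le2r_t .\tag{11}
$$

The function $r^2$ is locally Lipschitz, with gradient $O(1+\rho^2|y|)$ almost everywhere. Also $r\ge\max\{1,\sqrt\varepsilon\rho|y|\}$. This gives the first inequality.

For the second, the definition of $r$ gives $\rho|x_{t-1}|=O(r_t)$ and $x_{t-1}=O(r_t^2)$. If $|w_t|\le2r_t$, then by (9) the same bounds hold for $x_t$. Hence

$$
r_{t+1}^2\le R_0^2+O\big(1+\rho^2x_t^2+|x_t|+|x_{t-1}|\big)=O(r_t^2).
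$$

Now set $\zeta=1/(8A+2|\mu|+2)$, $R_0=3/\zeta$ and $C_0=8A$. Note that $R_0\ge4A$.

*Nested intervals.* Regard all terms as continuous functions of $w_1$. We construct compact intervals $I_1\supset I_2\supset\cdots$ such that $w_t/r_t$ maps $I_t$ onto $[-2,2]$. Start with $I_1=[-2r_1,2r_1]$ and $\hat x_0=x_0$.

Given $I_t$ and $\hat x_{t-1}$, the rule supplies $s_t$. Choose a subinterval of $I_t$ that $s_tw_t/r_t$ maps onto $[0,2]$. On it, $w_{t+1}$ equals $-r_t^2$ at one point and $3r_t^2$ at another. By (11), $r_t^2\ge 2r_{t+1}$ throughout. Hence some further subinterval $I_{t+1}$ is mapped onto $[-2,2]$ by $w_{t+1}/r_{t+1}$. On $I_{t+1}$,

$$
|w_t-s_tr_t|=\frac{|w_{t+1}|}{|w_t|+r_t}\le2A,\qquad\text{and so}\qquad s_tw_t\ge\tfrac12r_t .\tag{12}
$$

Let $\hat x_t$ be the value of $x_t$ at the midpoint of $I_{t+1}$.

*Accuracy of the estimate.* Compare two points of $I_{t+1}$, writing $X_j=|x_j-x_j'|$ and $W_j=|w_j-w_j'|$. For $1\le j\le t$, subtract the two copies of (10) and use (11) and (12) to get

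$$
W_j\le W_{j+1}/R_0+2A(X_{j-1}+X_{j-2}).
$$

We claim that $X_{j-2}\le X_{j-1}\le\zeta W_j$ for $1\le j\le t$. This holds for $j=1$, since $X_{-1}=X_0=0$.

If it holds for $j$, the last display gives $W_j\le2W_{j+1}/R_0$, and (9) gives $\frac12W_j\le X_j\le\frac32W_j$. Therefore

$$
X_{j-1}\le X_j\le3W_{j+1}/R_0=\zeta W_{j+1},
$$

which proves the claim.

At $j=t$, the claim and (11) give $|r_t-r_t'|\le W_t/4$. By (12), $W_t\le4A+W_t/4$. Hence $X_t\le\frac32W_t\le8A$. Any point of $\bigcap_t I_t$ now gives the required solution. ∎

By (9), this solution satisfies

$$
x_t=\mu x_{t-1}+s_tr_t+O(1).\tag{13}
$$

Suppose that $\rho>0$, and fix $B\ge2$ with $B\ge2/|\lambda|$ for each nonzero slope $\lambda$. If $|y|$ is large and $|z|\le B|y|$, then $(y,z)\in\Omega$ and $r=\rho|y|+O(1)$. From such a pair, the choice $s_t=\pm\operatorname{sgn}\hat x_{t-1}$ produces a $(\mu\pm\rho)$-step. If the slope used is nonzero, the new pair again satisfies $|z|\le B|y|$.

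Thus, while the terms remain large, a rule can prescribe steps along either slope, and (2) holds.

### B. Unbounded cases

We finish the proof of Theorem 3, assuming (5). For every large $M$, we construct a bounded forward orbit with $\inf_t\|\xi_t\|\to\infty$ as $M\to\infty$. Its $\omega$-limit set is the required compact invariant set. The bounds below are proved by induction on $t$, and at each stage they ensure that the next step is available.

The entries that remain are as follows.

- In case 2, the polynomial $\lambda^2+b\lambda+c$ takes opposite signs at $\pm1$. Its roots are therefore real and satisfy $|m|<1<|u|$.
- In 3b with $\varphi(\gamma)<0$, the slopes are $u=-1$ and $m=-c$, with $|m|<1$. Every $u$-run has $d>0$.
- In 5c we have $|c|<1$, $N>0$ and $\alpha<0$. The slopes are $u=1$ and $m=c$, and every $u$-run has $d>0$.
- In case 4 the slopes are $u=1$ and $m=c$. A $u$-run has $d>0$ when $\beta x_t>0$. If $c=0$, we are given $\delta\beta<0$.

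Call $x\neq0$ *admissible* unless we are in case 4 and $\beta x<0$. When $|m|<1$, a $u$-run of admissible terms never falls more than $O(1)$ below its initial modulus. This is immediate for $|u|>1$, and is Lemma 5 for $|u|=1$.

There are four constructions.

1. *$0<|m|<1$.* Start with an admissible $x_{-1}=x_0$ of modulus $M$. Take an $m$-step if $|\hat x_{t-1}|\ge M$ or if $\hat x_{t-1}$ is inadmissible. Otherwise take a $u$-step.

   The $m$-steps reduce the modulus, so $|x_t|\le|u|M+O(1)$. An inadmissible term can arise only from an $m$-step with $m<0$, and the next $m$-step restores admissibility. So every $m$-step starts from modulus at least $M-C_0$, or immediately follows one that does. The intervening $u$-runs lose only $O(1)$. Hence $|x_t|\ge m^2M-O(1)$.

2. *$m=0$.* Let $s^*=-\operatorname{sgn}\delta$ and start with $x_{-1}=x_0=s^*M$. Numbers with sign $s^*$ are admissible, since $\delta\beta<0$ in case 4. If $s^*\hat x_{t-1}\ge M$, take a $0$-step and then choose $s_{t+1}=s^*$. At all other times take a $u$-step.

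   After a $0$-step we have $x_t=O(1)$ and $D(x_t,x_{t-1})=|\delta x_{t-1}|+O(1)$. This pair lies in $\Omega$, and (13) gives
   $$x_{t+1}=s^*\sqrt{|\delta x_{t-1}|}+O(1).$$
   The pair $(x_{t+1},x_t)$ then starts a new admissible $u$-run.

   At least every second term of such a run has sign $s^*$, so the rule keeps $|x_t|\le u^2M+O(1)$. Apart from the isolated terms produced by $0$-steps, $|x_t|\ge\sqrt{|\delta|M}-O(1)$. Thus $\|\xi_t\|$ obeys this lower bound at all times.

3. *Case 4 with $c=-1$.* Here $\mu=0$ and $\rho=1$, so $x_t=s_t|x_{t-1}|+O(1)$. Start with $x_{-1}=x_0=M$. Choose $s_t=\operatorname{sgn}\beta$ if $|\hat x_{t-1}|<M$, and the opposite sign otherwise.

   Each step changes the modulus by $O(1)$. A stretch on which $|x_t|<M-C_0$ is, after its first term, a $1$-run with $d>0$. A stretch on which $|x_t|>M+C_0$ is, after its first term, a $1$-run with $d<0$. Lemma 5 gives $|x_t|=M+O(1)$.

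4. *Case 4 with $c=1$.* Here $\mu=1$, $\rho=0$ and $D=\beta y+\delta(y-z)+O(1)$. Put $x^*=M\operatorname{sgn}\beta$ and $S=\sqrt{|\beta|M}$. If $y$ and $z$ are within $2S$ of $x^*$, then $(y,z)\in\Omega$ and $r=S+O(1)$.

   Start with $x_{-1}=x_0=x^*$. Choose $s_t=1$ if $\hat x_{t-1}<x^*$, and $s_t=-1$ otherwise. By (13), $x_t=x_{t-1}+s_tS+O(1)$. Inductively, $|x_t-x^*|\le S+O(1)\le2S$.

This completes the proof of Theorem 3. ∎

## VI. Entropy at Infinity

Let $h_R$ be the supremum of the topological entropies of $L$ on compact invariant subsets of $\{\|\xi\|\ge R\}$, where $\|\cdot\|$ is the maximum norm.

**Theorem 7.** *Suppose that $|b|>|a+c|$ and $ac\ne0$. Let $m,u$ be the slopes, with $0<|m|<1<|u|$, and set*

$$
\theta=\frac{\ln|u|}{\ln|u|-\ln|m|}.
$$

*For all $\alpha,\tau,\sigma$ and all $\delta\neq0$,*

$$
\lim_{R\to\infty}h_R=H(\theta)\equiv-\theta\ln\theta-(1-\theta)\ln(1-\theta)>0 .
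$$

*In particular, the limit is $\ln2$ exactly when $|a|=|c|$.*

*Proof.* Scale so that $a=1$. The last assertion follows from the formula, since $mu=c$.

*Lower bound.* Fix a large $n$, and in this part allow constants to depend on $n$. A block of $n$ steps, of which $k$ are $m$-steps, changes $|x|$ to $|m|^k|u|^{n-k}|x|+O(1)$. The factor exceeds one for $k_-=\lfloor\theta n\rfloor-1$, and is less than one for $k_+=\lfloor\theta n\rfloor+1$. List $J=\min_\pm\binom n{k_\pm}$ distinct blocks of each type.

Start with $x_{-1}=x_0=M$, and take any sequence of indices in $\{1,\dots,J\}$. At the beginning of each block, use the next index to select a block of type $k_+$ if $|\hat x|\ge M$, and of type $k_-$ otherwise. For large $M$, Lemma 6 gives a forward orbit in a shell $M/C\le\|\xi\|\le CM$.

Two index sequences that differ in their first $j$ entries give opposite signs $s_t$ at some time $t\le jn$. The corresponding values of $w_t$ differ by at least $R_0$. By (9), we obtain $J^j$ orbit segments of length $jn$ that are separated by a fixed distance.

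Let $E$ be the compact set of points whose forward orbits stay in the shell. The entropy of $L$ on $E$ is at least $n^{-1}\ln J$. It equals the entropy on the invariant set $\bigcap_iL^i(E)$ [12, Chap. 8]. Taking $M$ large and then letting $n\to\infty$ gives $h_R\ge H(\theta)$ for every $R$.

*Upper bound.* Let $\Lambda\subset\{\|\xi\|\ge R\}$ be compact and invariant, with $R$ large. The argument has three parts.

1. *Every step follows a slope.* Choose $B_1\ge2$ so that $|Q(x,y)|\ge x^2/2$ when $|x|\ge B_1|y|$. If $|x_{t+1}|\ge B_1\|\xi_t\|$, then (2) gives $|x_{t+2}|\ge B_1\|\xi_{t+1}\|$. Repeating this would make the orbit unbounded, so $\|\xi_{t+1}\|\le B_1\|\xi_t\|$. Since $c\ne0$, reversal gives $\|\xi_{t-1}\|=O(\|\xi_t\|)$ as well.

   Hence $Q(x_t,x_{t-1})$ and $Q(x_{t-1},x_{t-2})$ are both $O(\|\xi_t\|)$. One of these two pairs contains the largest coordinate of $\xi_t$. For that pair, one factor of $Q=(x-my)(x-uy)$ is comparable to $\|\xi_t\|$, so the other is $O(1)$. As $mu\ne0$, both entries of the pair are comparable to $\|\xi_t\|$. The two pairs share $x_{t-1}$, so the argument also applies to the other pair. Thus
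   $$x_t=m_tx_{t-1}+O(1),\qquad 1/|x_t|=O(1/R),$$
   for a unique $m_t\in\{m,u\}$. The itinerary $\pi(\xi_0)=(m_t)_{t\in\mathbb Z}$ defines a continuous factor map from $\Lambda$ onto a subshift.

2. *Entropy of the subshift.* If $k$ of the symbols $m_1,\dots,m_n$ equal $m$, then
   $$\ln|x_n/x_0|=k\ln|m|+(n-k)\ln|u|+O(n/R).$$
   The left side is bounded on $\Lambda$. So $k/n=\theta+O(1/R)+o(1)$ as $n\to\infty$, uniformly on $\Lambda$. Since $\binom nk\le e^{nH(k/n)}$, the subshift has entropy at most $H(\theta)+O(1/R)$.

3. *Entropy of the fibers.* Take two orbits with the same itinerary and the same sign of $x_0$. Their signs agree at all times. Put $e_t=x_t-x_t'$.

   At time $t$, the factor $x-m_ty$ of $Q$ is $O(1)$ on both orbits. The other factor has the same sign on both, and its modulus is at least a constant times $R$. Subtracting the two copies of (2) therefore gives
   $$|e_t-m_te_{t-1}|\le\frac CR\max_{t-2\le i\le t+1}|e_i| .\tag{14}$$

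   Let $\lambda=4\max\{|u|,1/|m|\}$. Fix $t_0$ and set $S=\sup_j\lambda^{-|j-t_0|}|e_j|<\infty$. Apply (14) at time $j$ if $j>t_0$, and at time $j+1$ if $j<t_0$. In either case,
   $$\lambda^{-|j-t_0|}|e_j|\le\big(\tfrac14+O(1/R)\big)S\le\tfrac12S .$$
   Hence $S=|e_{t_0}|$. Taking $t_0=t-1$ and returning to (14), we find that $e_t=\big(m_t+O(1/R)\big)e_{t-1}$.

   So, on each half of a fiber, $x_0$ determines the orbit and every $x_t$ is a monotone function of $x_0$. Order an $(n,\epsilon)$-separated subset of this half by $x_0$. Consecutive points differ by more than $\epsilon$ in one of $n+2$ bounded monotone coordinates. The size of the subset thus grows at most linearly in $n$, and each fiber has zero entropy.

Bowen's inequality [13, Theorem 17] states that, for a factor map between compact metric systems, the entropy of the extension is at most the entropy of the factor plus the supremum of the entropies of the fibers. Therefore $h_R\le H(\theta)+O(1/R)$. ∎

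## VII. Conclusions

The bounds of [3,6] are instances of a sharp criterion. When $|b|<|a+c|$, the bounded orbits lie in the cube (7), and they exist exactly when a fixed point does. When $|b|>|a+c|$ and $(a,c)\ne(0,0)$, no choice of the constant and linear terms confines them. If also $ac\neq0$, they carry an entropy at infinity that depends only on the two slopes. On the borderline, the lower-order terms decide the outcome as in Table I.

Two degenerate questions remain open. We have not classified the maps with $Q=bxy$. In case 5d, we have shown that $K$ is never nonempty and compact, but have not decided when it is empty. There the differences $v_t=x_t-x_{t-1}$ obey the planar Hénon recurrence

$$
v_{t+1}=\alpha+(\tau-1)v_t-\delta v_{t-1}+av_t^2,
$$

and $K\ne\emptyset$ exactly when this recurrence has a solution with bounded partial sums.

## Appendix: The Nonlinearity $xy$

Let $Q=xy$, $\tau=\sigma=0$ and $0<\delta<1$. Although $PN<0$, the set $K$ is bounded.

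To see this, take a bounded solution with $M=\sup_t|x_t|$ large, and choose $t$ with $|x_t|\ge M-1$. By (8), $x_{t\pm1}=O(1)$. The equation at time $t$ gives $x_{t-2}=-x_tx_{t-1}/\delta+O(1)$. Substituting into the equation at time $t-1$ yields

$$
x_t\big(1+x_{t-1}^2/\delta\big)=\delta x_{t-3}+O(1).
$$

Hence $M-1\le\delta M+O(1)$, which bounds $M$.
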